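\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\ccinf}{C_c^\infty}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\WF}{\mathop{\mathrm{WF}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\title{A short proof of Neumann series convergence\\ for multi-wave imaging in attenuating media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study modified time reversal for the damped wave equation with variable sound speed.
We give a short proof of Homan's theorem that the associated Neumann series recovers the source when the speed is non-trapping and the attenuation is small.
The undamped case is proved along the way, without Tataru's unique continuation theorem, and no estimate for nonhomogeneous boundary problems is needed.
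We also show that half of the measurement time suffices.
\end{abstract}

\section{Introduction}

In thermoacoustic and photoacoustic tomography, tissue absorbs a brief electromagnetic pulse and emits an ultrasound wave.
The wave is recorded on a surface around the tissue, and the first task is to find its initial pressure.
Real tissue has a variable sound speed and absorbs sound, so a reconstruction method should allow for both.

Time reversal sends the recorded wave back into the region \cite{hkn}.
The wave still inside the region when the recording stops is unknown, and one has to choose a substitute for it.
Stefanov and Uhlmann \cite{su1} chose the harmonic extension of the last boundary measurement.
They proved that, for a non-trapping speed and no attenuation, the resulting error operator is a strict contraction, so that the source is the sum of a Neumann series.
Homan \cite{homan} extended this to small attenuation.
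Palacios \cite{palacios} then treated large attenuation with a different series, obtained by reversing the sign of the damping in the backward problem.
Acosta and Palacios \cite{ap} have since handled small fractional attenuation by a perturbation argument.

We work with the model of \cite{homan}.
Let $\Omega \subset \R^n$ be a bounded domain with smooth boundary $\Gamma$.
The speed $c$ is smooth, positive, and equal to one outside $\Omega$.
The attenuation $a \ge 0$ is a bounded measurable function on $\R^n$; we will not need it to be smooth.
With $\square_a = \partial_t^2 + a\partial_t - c^2\Delta$, a source $f \in H^1_0(\Omega)$ produces the pressure $u$ given by
\begin{equation}
 \label{Forward}
 \left\{
 \begin{array}{rcl}
  \square_a u & = & 0 \text{\ in\ } (0, T) \times \R^n, \\
  u|_{t=0} & = & f, \\
  \partial_t u|_{t=0} & = & -af.
 \end{array}
 \right.
\end{equation}
The measurement is $h = \Lambda_a f = u|_{[0, T] \times \Gamma}$.
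Modified time reversal returns $A_a h = v|_{t=0}$, where
\begin{equation}
 \label{Backward}
 \left\{
 \begin{array}{rcl}
  \square_a v & = & 0 \text{\ in\ } (0, T) \times \Omega, \\
  v|_{t=T} & = & \phi, \\
  \partial_t v|_{t=T} & = & 0, \\
  v|_{[0, T] \times \Gamma} & = & h,
 \end{array}
 \right.
\end{equation}
and $\phi$ is the harmonic function in $\Omega$ with boundary values $h|_{t=T}$.
The error operator is $K_a = I - A_a\Lambda_a$.
Our aim is a simple proof of \cite[Theorem 1]{homan} (arXiv numbering), which says that $f = \sum_{m \ge 0} K_a^m A_a h$ when $T$ exceeds the length of the geodesics through $\Omega$ and $a$ is small.

The proof in \cite{homan} has two parts.
It quotes $\|K_0\| < 1$ from \cite{su1}, where this is derived from propagation of singularities and Tataru's unique continuation theorem \cite{tataru}.
It then estimates $K_a - K_0$ through two coupled systems, using a damped version of the boundary estimate of \cite{llt}.
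The argument of \cite{palacios} also rests on Tataru's theorem, together with parametrices and G\aa rding's inequality.

We shorten both parts.
For the first, we observe that the waves supported in $\overline\Omega$ at both times $0$ and $T$ form a finite-dimensional space preserved by $\partial_t$.
If it were nonzero, it would contain a compactly supported eigenfunction, which one integration by parts rules out.
The reduction to an eigenfunction is the device of Bardos, Lebeau and Rauch \cite{blr} from control theory, and the integration by parts is the classical Carleman estimate with linear weight.
For the second, we compare only the forward waves, so the ordinary energy identity is enough.
The reduction of $K_a$ to the energy left in $\Omega$, and the use of compactness, are taken from \cite{su1, homan}.
Beyond the basic theory of the wave equation, the only result we quote in the proof is H\"ormander's theorem on propagation of singularities.

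Section \ref{Main} derives the convergence theorem from a local energy estimate for the undamped equation, and Section \ref{Local} proves that estimate.
These two sections are the whole proof.
Section \ref{Time} contains two complements on the measurement time.

\section{Modified time reversal}
\label{Main}

We first fix the spaces.
Functions are complex valued, $L^2$ norms are taken with respect to $c^{-2}\, dx$, and $\alpha = \|a\|_\infty$.
Give $\cE = H^1(\R^n) \times L^2(\R^n)$ the inner product whose norm is
\[
 \|(f, g)\|^2 = \int |\nabla f|^2 + c^{-2}|g|^2\, dx.
\]
Let $H_D(\Omega)$ be $H^1_0(\Omega)$ with the norm $\|f\|_{H_D} = \|(f, 0)\|$, and let $\kappa$ be the Poincar\'e constant, so that $\|f\|_{L^2} \le \kappa\|f\|_{H_D}$.
After extension by zero, the Hilbert space $\cH = H_D(\Omega) \oplus L^2(\Omega)$ consists of the elements of $\cE$ supported in $\overline\Omega$.

For $(f, g) \in \cE$, let $\phi$ be the harmonic extension of $f|_\Gamma$ to $\Omega$, and set
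\[
 P(f, g) = (f - \phi, g) \text{\ in\ } \Omega, \qquad P(f, g) = 0 \text{\ outside\ } \Omega.
\]
A harmonic function is orthogonal to $H_D(\Omega)$, so $P$ is the orthogonal projection of $\cE$ onto $\cH$.

We write $\mathbf{z} = (z, \partial_t z)$.
The equation $\square_a z = R$, with $R \in L^1(0, T; L^2)$, is well posed in both time directions, in $\cE$ for the whole space and in $\cH$ for the Dirichlet problem in $\Omega$.
In both cases it satisfies the energy identity
\begin{equation}
 \label{Identity}
 \frac{1}{2}\frac{d}{dt}\|\mathbf{z}\|^2 = \Re \int (R - a\partial_t z)\, \overline{\partial_t z}\, c^{-2}\, dx.
\end{equation}
See \cite[Chapter 3]{lm}; the damping term is a bounded perturbation.
In particular, the solution group $U(t) : \mathbf{z}(0) \mapsto \mathbf{z}(t)$ of $\square_0 z = 0$ on $\R^n$ preserves the inner product of $\cE$.

Let $T_0$ be the supremum of the lengths of the geodesics of $c^{-2}\, dx^2$ with both ends in $\overline\Omega$.
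When geodesics that leave $\overline\Omega$ do not return, as is the case for every convex $\Omega$, this is the length of the longest geodesic in $\overline\Omega$.
Returning geodesics are not discussed in \cite[Theorem 1]{su1} or \cite{homan}, but both use that every ray issued from $\overline\Omega$ is outside $\overline\Omega$ at a time $T > T_0$.
Our definition makes this convention explicit.
Section \ref{Returning} shows that the convergence theorem is false without it.

Geometry enters only through the following estimate, whose proof occupies Section \ref{Local}.

\begin{prop}
\label{Local-Energy}
If $T_0 < T < \infty$, then $\theta(T) := \|PU(T)\|_{\cH \to \cH} < 1$.
\end{prop}

The attenuation is controlled by the next lemma.

\begin{lemma}
\label{Energy}
Let $z$ be a finite-energy solution of $\square_a z = R$, either in $\R^n$ or in $\Omega$ with zero boundary values, and let $r = \int_0^T \|R(t)\|_{L^2}\, dt$. Then
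\[
 \|\mathbf{z}(T)\| \le \|\mathbf{z}(0)\| + r, \qquad \|\mathbf{z}(0)\| \le e^{\alpha T}\left(\|\mathbf{z}(T)\| + r\right).
\]
\end{lemma}

\begin{proof}
Let $y = (\|\mathbf{z}\|^2 + \delta)^{1/2}$ with $\delta > 0$.
Since $0 \le a \le \alpha$, \eqref{Identity} gives $-\alpha y - \|R\|_{L^2} \le y' \le \|R\|_{L^2}$.
Integrate and let $\delta \to 0$.
\end{proof}

Applied backward in $\Omega$, this bounds the error by the part of the wave that has not left at time $T$.

\begin{lemma}
\label{Error}
The operator $K_a$ maps $H_D(\Omega)$ to itself, and if $u$ solves \eqref{Forward}, then
\[
 \|K_a f\|_{H_D} \le e^{\alpha T}\|P\mathbf{u}(T)\|.
\]
\end{lemma}

\begin{proof}
Let $w$ solve $\square_a w = 0$ in $\Omega$, with zero boundary values and $\mathbf{w}(T) = P\mathbf{u}(T)$.
Then $v = u - w$ solves \eqref{Backward} with $h = \Lambda_a f$.
It is the only finite-energy solution, by Lemma \ref{Energy} applied to the difference of two solutions.
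Hence $K_a f = w(0) \in H_D(\Omega)$, and $\|\mathbf{w}(0)\| \le e^{\alpha T}\|\mathbf{w}(T)\|$ by the same lemma.
\end{proof}

\subsection{Convergence of the Neumann series}

\begin{theorem}
\label{Convergence}
Let $T_0 < T < \infty$, and put $a_0 = (1 - \theta(T))/(2T + \kappa) > 0$.
Whenever $\|a\|_\infty < a_0$, we have $\|K_a\| < 1$, and for every $f \in H_D(\Omega)$,
\[
 f = \sum_{m=0}^\infty K_a^m A_a h, \qquad h = \Lambda_a f,
\]
with convergence in $H_D(\Omega)$.
\end{theorem}

\begin{proof}
Let $\|f\|_{H_D} = 1$, let $u$ solve \eqref{Forward}, and let $\mathbf{u}_0(t) = U(t)(f, 0)$ be the undamped wave.
The difference $z = u - u_0$ satisfies
\[
 \square_a z = -a\partial_t u_0, \qquad \mathbf{z}(0) = (0, -af).
\]
Here $\|af\|_{L^2} \le \alpha\kappa$, and $\|a\partial_t u_0\|_{L^2} \le \alpha$ by conservation of energy.
Thus $\|\mathbf{z}(T)\| \le \alpha(T + \kappa)$ by Lemma \ref{Energy}, and Lemma \ref{Error} yields
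\begin{equation}
 \label{Bound}
 \|K_a f\|_{H_D} \le e^{\alpha T}\left(\|PU(T)(f, 0)\| + \alpha(T + \kappa)\right).
\end{equation}
If $\alpha < a_0$, then $\theta(T) + \alpha(T + \kappa) < 1 - \alpha T \le e^{-\alpha T}$, so $\|K_a\| < 1$.
Finally, $A_a h = (I - K_a)f$, so the first $M$ terms of the series add up to $f - K_a^M f$, which tends to $f$.
\end{proof}

\section{The measurement time}
\label{Time}

Nothing in this section is needed for Theorem \ref{Convergence}.

\subsection{Shorter measurements}

Without attenuation, the series is known to converge for $T > T_0/2$; see \cite[Remark 2.2]{su2} and \cite{qsuz}, and also \cite{nhkd} for a microlocal proof of the corresponding energy bound.
For strictly convex $\Omega$ this threshold is sharp, since $\|K_0\| = 1$ when $T < T_0/2$ \cite[Section 3]{qsuz}.
In our setting the improvement follows from Proposition \ref{Local-Energy} and the standard bound for a sum of two orthogonal projections.

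\begin{theorem}
\label{Half}
Theorem \ref{Convergence} holds for $T_0/2 < T < \infty$, with $\theta(T)$ replaced by $\big((1 + \theta(2T))/2\big)^{1/2} < 1$.
\end{theorem}

\begin{proof}
Let $F = (f, 0)$ have norm one, and put $F_\pm = PU(\pm T)F$.
The wave with data $F$ is even in $t$, so $F_+$ and $F_-$ have the same norm $s$.
The vectors $G_\pm = U(\mp T)F_\pm$ also have norm $s$, and
\[
 \langle F, G_\pm \rangle = s^2, \qquad |\langle G_+, G_- \rangle| = |\langle F_+, PU(2T)F_- \rangle| \le \theta(2T)s^2.
\]
Therefore $2s^2 \le \|G_+ + G_-\| \le s\,(2 + 2\theta(2T))^{1/2}$, that is, $s^2 \le (1 + \theta(2T))/2$.
Now use \eqref{Bound}, which holds for every $T$.
\end{proof}

\subsection{Returning geodesics}
\label{Returning}

We show by an example that, for non-convex $\Omega$, one cannot replace $T_0$ by the length of the longest geodesic \emph{contained} in $\overline\Omega$.

Take $n = 2$, $c = 1$ and $T = 2$, and identify $\R^2$ with $\mathbb{C}$.
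For $k \in \mathbb{Z}/3$, put $p_k = e^{2\pi ik/3}$, $\xi_k = ip_k$ and $q_k^\pm = p_k \pm 2\xi_k$.
Since $|q_k^\pm - p_{k \pm 1}|^2 = 7 - 2\sqrt{3} < 4$, there is a zigzag $\sigma_k^\pm$ of length $2$ that leaves $p_{k \pm 1}$ in the direction $\pm\xi_{k \pm 1}$ and reaches $q_k^\pm$ in the direction $\pm\xi_k$.
Choose these six paths with an even number of corners, with edges shorter than $1/2$, and otherwise in general position.
Join them into a connected set by further such zigzags.
Let $\Omega$ be a thin smooth neighborhood of this set, trimmed by a flat piece of boundary through each corner of each $\sigma_k^\pm$ so that $\sigma_k^\pm$ is a billiard path.
If $\Omega$ is thin enough, all segments in $\overline\Omega$ are shorter than $3/2 < T$.

On each $\sigma_k^\pm$, pick a piece of an edge away from the other edges and from the segments $[q_j^-, q_j^+]$.
Let $a \ge 0$ be smooth and supported near these six pieces.
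Close to each piece, let it depend only on the coordinate $s$ along the edge, with $\int a\, ds = 2\varepsilon > 0$.
We may take $\|a\|_\infty = O(\varepsilon)$.

Fix a nonzero radial $\chi \in \ccinf(\R^2)$ with sufficiently small support, and consider the six wave packets
\[
 \tfrac{1}{2}\chi(x - p_k \mp t\xi_k)\, e^{i\lambda(\xi_k \cdot (x - p_k) \mp t)}, \qquad \lambda \to \infty.
\]
Their sum has Cauchy data $(f_\lambda, 0)$, with $\|f_\lambda\|_{H_D}$ of order $\lambda$.
For $0 \le t \le 2$ they avoid $\supp a$ and solve the wave equation up to $O(1)$ in $L^2$.
At $t = 2$ they lie in $\Omega$, centered at the points $q_k^\pm$.
Continue them backward along the paths $\sigma_k^\pm$.
At a corner, the method of images gives the Dirichlet condition exactly and changes the sign.
Across $\supp a$, multiply the packet by a solution $b(s)$ of $2b' + ab = 0$.
This cancels the term of order $\lambda$ in the equation and amplifies the backward packet by $e^\varepsilon$.
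At $t = 0$, two packets arrive at each $p_k$, and all six add up to $e^\varepsilon f_\lambda$.

Lemma \ref{Energy}, applied to the forward and backward remainders, now gives $\|K_a f_\lambda - e^\varepsilon f_\lambda\|_{H_D} = O(1)$.
So $e^\varepsilon$ lies in the spectrum of $K_a$, and $\|K_a^M\| \to \infty$.
By the uniform boundedness principle, the partial sums $f - K_a^M f$ are unbounded for some $f$, however small $\varepsilon$ is.

\section{Local energy estimate}
\label{Local}

It remains to prove Proposition \ref{Local-Energy}.
We use H\"ormander's theorem \cite[Theorems 8.3.1 and 26.1.1]{hormander} in the following form.
If $\square_0 u = 0$ on $\R^{n+1}$, then $\WF(u)$ is a union of complete null bicharacteristics.
These project to the curves $t \mapsto (t, \gamma(t))$, where $\gamma$ is a unit speed geodesic of $c^{-2}\, dx^2$.

\begin{proof}[Proof of Proposition \ref{Local-Energy}]
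Write $B = PU(T) : \cH \to \cH$, so that $\|B\| \le 1$.
We show that $B$ is compact, that $\|B\| = 1$ would produce a compactly supported eigenfunction, and that there is no such function.

\emph{Step 1}: Let $F \in \cH$ and $\mathbf{u}(t) = U(t)F$.
Suppose that $u$ is singular at $(T, x)$ for some $x \in \overline\Omega$.
Then it is singular at $(0, \gamma(0))$ for some unit speed geodesic with $\gamma(T) = x$.
But $\gamma(0) \notin \overline\Omega$ because $T > T_0$, so $u$ vanishes near $(0, \gamma(0))$ by finite speed of propagation.
This contradiction shows that $U(T)F$ is smooth near $\overline\Omega$.

By the closed graph theorem, $F \mapsto (U(T)F)|_\Omega$ is bounded from $\cH$ to $H^2(\Omega) \times H^1(\Omega)$.
By Rellich's theorem, it is compact into $H^1(\Omega) \times L^2(\Omega)$.
Since $P$ acts boundedly on this restriction, $B$ is compact.

\emph{Step 2}: As $U(T)$ is an isometry and $P$ is an orthogonal projection,
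\[
 N := \{F \in \cH : U(T)F \in \cH\} = \{F \in \cH : \|BF\| = \|F\|\} = \ker(I - B^*B).
\]
Since $B$ is compact, $N$ is finite dimensional, and $N \ne 0$ if $\|B\| = 1$.

Let $F \in N$.
Then $U(T)F$ is supported in $\overline\Omega$ and smooth near $\overline\Omega$, so it lies in $\ccinf(\R^n)^2$.
Solving backward, we see that $F$ is smooth too.
The generator $Q(f, g) = (g, c^2\Delta f)$ of $U(t)$ is a differential operator, so $QF$ and $U(T)QF = QU(T)F$ are both smooth and supported in $\overline\Omega$.
Thus $Q$ maps $N$ to itself.
If $N \ne 0$, then $Q$ has an eigenvector $(f, \mu f) \in N$, and
\[
 c^2\Delta f = \mu^2 f, \qquad 0 \ne f \in \ccinf(\R^n).
\]

\emph{Step 3}: For $\tau > 0$, the function $\psi = e^{\tau x_1}f$ satisfies
\[
 (\Delta + \tau^2)\psi - 2\tau\partial_1\psi = \mu^2c^{-2}\psi.
\]
Multiply by $\partial_1\overline\psi$, integrate, and take real parts.
The first term contributes $\frac{1}{2}\int \partial_1(\tau^2|\psi|^2 - |\nabla\psi|^2)\, dx = 0$.
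The Cauchy--Schwarz inequality and Poincar\'e's inequality in the variable $x_1$ then give
\[
 2\tau\int |\partial_1\psi|^2\, dx \le |\mu|^2\int c^{-2}|\psi|\,|\partial_1\psi|\, dx \le C\int |\partial_1\psi|^2\, dx,
\]
with $C$ independent of $\tau$.
For $2\tau > C$ we get $\partial_1\psi = 0$, and so $f = 0$ because its support is compact.
Hence $N = 0$, and $\|B\| < 1$.
\end{proof}

\end{document}
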